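\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\let\le\leqslant
\let\ge\geqslant

\title{Long induced paths and forbidden constellations: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a graph has a path of order $n$. Which patterns of chords, when forbidden along this path, guarantee an induced path of order $(\log n)^{\Omega(1)}$? Duron, Esperet, and Raymond (2024) showed that the answer is a family of ordered star forests, the \emph{constellations}. Their main theorem gives the exponent $\Omega(1/(t\log^2t))$ for a constellation with $t$ stars.

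We prove this theorem in about one page, with the better exponent $1/t$. We also give a short proof of the converse, which shows in addition that $1/t$ is optimal for every $t$.

As a consequence, a graph with a path of order $n$ and no $K_t$ topological minor has an induced path of order at least $\frac14(\log n)^{1/t}$. Here the exponent is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

How long an induced path can be guaranteed in a graph with a path of order $n$? Cliques and bicliques show that some assumption is needed. Galvin, Rival, and Sands \cite{GRS} proved that excluding a biclique as a subgraph suffices for a bound that tends to infinity with $n$, and Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} brought this bound to $\Omega(\log\log n/\log\log\log n)$. Even for 2-degenerate graphs the answer is only $(\log\log n)^{1+o(1)}$ \cite{NO,DR,CDR}. On the other hand, it is polylogarithmic for planar graphs \cite{ELM} and, more generally, for graphs excluding a topological minor \cite{HR}.

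\smallskip

Duron, Esperet, and Raymond \cite{I,II} explained this difference by ordering the vertices along the path and forbidding an ordered pattern $H$ among its chords. The main theorem of \cite{II} states that if $H$ is a \emph{constellation} made of $t$ stars with $r$ leaves each, then there is an induced path of order at least
\begin{equation}\label{eq:old}
(\log_r n)^{\frac{\mu}{t(\log t)^2}},
\end{equation}
where $\mu>0$ is an absolute constant. The proof is an induction with three possible outcomes. It is governed by seven auxiliary functions, whose properties are verified in an appendix. We know of no other proof.

In this paper we give a short proof of \eqref{eq:old}, which also improves the exponent to $1/t$ (Theorem~\ref{th:main}). We keep two ideas of \cite{II}. The first is to look for a copy of $H$ whose vertices are far apart, so that one more star can be fitted in. The second, which goes back to Ne\v{s}et\v{r}il and Ossona de Mendez \cite[Lemma~6.3]{NO}, is that a long interval without a neighbor of a vertex allows an induced path to be extended.

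The simplification comes from two changes. First, we fix the order $k$ of a longest increasing induced path from the start and let the spacing of the copy be a free parameter. Induced paths then appear only in one short lemma, and the induction has a single outcome. Second, we delete only the \emph{center} of a star. Its leaves remain as isolated vertices, the induction reserves places for them, and we then slide them onto neighbors of the center. There is one inductive case, and the only bookkeeping is the recurrence $N\mapsto N^{2k}$.

\smallskip

For graphs with no $K_t$ topological minor we obtain the bound $\frac14(\log n)^{1/t}$. This answers the question, raised in \cite[Section~5]{II}, of whether the exponent $\Omega(1/(t\log^2t))$ can be improved for these graphs. Finally, we reprove the converse result of \cite{II}, that other patterns force only induced paths of order $O((\log\log n)^2)$. The same construction shows that our exponent $1/t$ for constellations is best possible.

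\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology. The whole proof of the main theorem is in Section~\ref{sec:stars}, followed by the application to topological minors. Section~\ref{sec:upper}, which that proof does not use, contains the upper bounds. Section~\ref{sec:discussion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

The \emph{order} $|Q|$ of a path $Q$ is its number of vertices. We write $\log$ for $\log_2$.

\subsection*{Forbidden patterns}
An \emph{ordered graph} is a graph whose vertex set is linearly ordered. A \emph{copy} of an ordered graph $H$ in an ordered graph $G$ is given by an order-preserving injection $V(H)\to V(G)$ that maps edges to edges.

A graph $G$ with a given Hamiltonian path $P$ is always ordered along $P$, and we identify its vertices with $1,\dots,n$. An \emph{interval} is a set of consecutive vertices, and a path is \emph{increasing} if it visits its vertices in increasing order. The edges outside $P$ are the \emph{chords}, and $G-E(P)$ is the \emph{chord graph}. We say that $G$ \emph{avoids} $H$ if its chord graph has no copy of $H$. Following \cite{I}, we let $g_H(n)$ be the largest $k$ such that every $n$-vertex graph with a Hamiltonian path that avoids $H$ has an induced path of order at least $k$. Requiring $P$ to be Hamiltonian loses nothing, since the vertices outside $P$ can be deleted.

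A copy of $H$ in $G$ has \emph{gap at least $g$} if any two of its vertices differ by at least $g$. A copy with gap at least 2 uses only chords.

\section{Constellations}\label{sec:stars}

\subsection{Definitions and basic properties}

Our stars have at least one edge, and their center is either their first vertex (a \emph{right star}) or their last vertex (a \emph{left star}). For a single edge, either end may be chosen as the center. An ordered graph is a \emph{constellation with $t$ stars} if, apart from isolated vertices, its components are stars that can be listed as $S_1,\dots,S_t$ so that
\begin{itemize}
\item[$(\star)$] for all $i<j$, the center of $S_i$ lies before all of $S_j$ or after all of $S_j$.
\end{itemize}
It is a \emph{$(t,r)$-constellation} if it has no isolated vertex and each star has $r$ leaves. Clearly, every subgraph of a constellation is a constellation.

In \cite{II}, constellations are generated by two operations: placing one constellation after another, and adding a star whose center becomes the first or last vertex. As noted there, this is equivalent to $(\star)$, up to the isolated vertices that we allow. Indeed, both operations preserve $(\star)$: concatenate the two lists, or list the new star first. Conversely, if $(\star)$ holds and $S_1$ is, say, a right star with center $c$, then cutting just before $c$ cuts no edge, and $c$ is the first vertex of the second part.

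\subsection{Main result}

\begin{theorem}\label{th:main}
Let $t\ge1$ and $h\ge3$ be integers, and let $H$ be a constellation with at most $t$ stars and at most $h$ vertices. Every $n$-vertex graph with a Hamiltonian path that avoids $H$ has an increasing induced path of order at least
\[
\tfrac12(\log_{2h}n)^{1/t}.
\]
Moreover, if $H$ is a $(t,r)$-constellation and $\rho=\max\{r,2\}$, then $g_H(n)\ge(\log_\rho n)^{1/(4t)}$.
\end{theorem}

The second statement gives \eqref{eq:old}, that is \cite[Theorem~3.3]{II}, with $\mu=1/4$ for all $n$ and all $r,t\ge2$. It also covers $r=1$ and $t=1$, where the expression \eqref{eq:old} is undefined.

\medskip

In the next two statements, $k\ge2$ and $g\ge2$ are integers, and $G$ is any graph with a Hamiltonian path in which \emph{every increasing induced path has order at most $k$}. We first find a vertex whose neighbors are dense at some scale.

\begin{lemma}\label{lem:dense}
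Let $M$ be a positive integer and $I$ an interval with $|I|\ge gM^{k-1}$. There are an integer $d\ge g$ and an interval $J\subseteq I$ with $|J|\ge Md$, whose first vertex $v$ has a neighbor among any $d$ consecutive vertices of $J\setminus\{v\}$.
\end{lemma}

\begin{proof}
For an interval $J$, let $\lambda(J)$ be the maximum order of an increasing induced path of $G[J]$ starting at the first vertex of $J$. Take the least integer $i\ge0$ such that some interval $J\subseteq I$ satisfies
\[
|J|\ge gM^i\quad\text{and}\quad\lambda(J)\le i+1.
\]
It exists because $I$ satisfies this with $i=k-1$, and $i\ge1$ because $|J|\ge2$ implies $\lambda(J)\ge2$. Let $d=gM^{i-1}$ and let $v$ be the first vertex of $J$.

Suppose that an interval $B\subseteq J\setminus\{v\}$ of size $d$ contains no neighbor of $v$. Then $v+1$ precedes $B$. Let $w$ be the last neighbor of $v$ before $B$, and let $J'$ be the interval from $w$ to the end of $B$. As $w$ is the only neighbor of $v$ in $J'$, we can prepend $v$ to any increasing induced path of $G[J']$ starting at $w$. So $\lambda(J')\le i$ and $|J'|\ge gM^{i-1}$, contrary to the choice of $i$.
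\end{proof}

\begin{proposition}\label{prop:embed}
Let $t\ge0$ and $h\ge3$ be integers, and let $H$ be a constellation with at most $t$ stars and at most $h$ vertices. Every interval $I$ with $|I|\ge g\cdot h^{(2k)^t}$ contains a copy of $H$ with gap at least $g$.
\end{proposition}

\begin{proof}
We use induction on $t$, for all $G$ and $g$ simultaneously. If $H$ has no edge, use every $g$-th vertex of $I$. Otherwise, reversing the orders of both $G$ and $H$ if necessary, we may assume that $S_1$ is a right star. Let $c$ be its center, and let $H^-$ and $H^+$ be the parts of $H$ strictly before and strictly after $c$. By $(\star)$, no edge joins $H^-$ to $H^+$. Both are constellations with at most $t-1$ stars, and the leaves of $S_1$ are isolated vertices of $H^+$.

Let $N=h^{(2k)^{t-1}}\ge3$, so that $|I|\ge gN^{2k}$. Split $I$ into three consecutive intervals $I_1,I_2,I_3$, each of size at least $gN^{2k-2}\ge gN$. By induction, $I_1$ contains a copy of $H^-$ with gap at least $g$.

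Apply Lemma~\ref{lem:dense} to $I_3$ with $M=N^2\ge2N+2$ to obtain $d$, $J$, and $v$. After discarding the first $d$ and the last $d$ vertices of $J$, at least $2dN$ vertices remain. By induction, they contain a copy of $H^+$ with gap at least $2d$. In this copy, move each leaf of $S_1$ from its position $u$ to a neighbor of $v$ in $\{u,\dots,u+d-1\}\subseteq J\setminus\{v\}$. These leaves are isolated in $H^+$, so we still have a copy of $H^+$. It has gap at least $d\ge g$ and starts at least $d$ positions after $v$.

Now map $c$ to $v$. Since $I_2$ lies between the copy of $H^-$ and $v$, we obtain a copy of $H$ with gap at least $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $n\ge2$. Let $k\ge2$ be the maximum order of an increasing induced path. There is no copy of $H$ with gap at least 2, so Proposition~\ref{prop:embed} gives
\[
n<2h^{(2k)^t}\le(2h)^{(2k)^t}.
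\]
This is the first statement. For the second, take $h=t(\rho+1)$. Then $2h\le2^t\rho^2\le\rho^{t+2}$, and so $\log_\rho n<(t+2)(2k)^t\le(8k)^t\le k^{4t}$.
\end{proof}

\subsection{Application to excluded topological minors}

A graph has $K_t$ as a \emph{topological minor} if one of its subgraphs is a subdivision of $K_t$. We apply Theorem~\ref{th:main} to the pattern introduced for this purpose in \cite{II}.

\begin{corollary}\label{cor:topo}
Let $t\ge2$. A graph with a path of order $n$ and no $K_t$ topological minor has an induced path of order at least $\frac14(\log n)^{1/t}$.
\end{corollary}

\begin{proof}
We may assume that the path $P$ is Hamiltonian. Let $H$ consist of vertices $c_1,\dots,c_t$ followed, for each pair $i<j$, by two consecutive leaves, one adjacent to $c_i$ and the other to $c_j$. This is a constellation with $t$ stars and $t^2$ vertices. Given a copy of $H$ in the chord graph, joining the two leaves of each pair along $P$ would give a subdivision of $K_t$. So the graph avoids $H$, and the result follows from Theorem~\ref{th:main}, as $\log(2t^2)\le2^t$.
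\end{proof}

\section{Upper bounds}\label{sec:upper}

We prove two results with one construction. The first is the converse of Theorem~\ref{th:main}, due to Duron, Esperet, and Raymond.

\begin{theorem}[{\cite[Theorem~4.2]{II}}]\label{th:converse}
If an ordered graph $H$ is not a constellation, then $g_H(n)=O((\log\log n)^2)$.
\end{theorem}

For the second, fix $r\ge2$. Let $H_t$ be the $(t,r)$-constellation whose vertices are, in order, the centers $c_1,\dots,c_t$, the leaves of $c_1$, the leaves of $c_2$, and so on.

\begin{theorem}\label{th:tight}
For every fixed $t\ge1$, we have $g_{H_t}(n)=\Theta((\log n)^{1/t})$.
\end{theorem}

The construction is a variant of that of Defrain and Raymond \cite{DR}, in which nested systems of long edges block the induced paths of a tree-like graph. The use of two centers with interleaved neighborhoods comes from \cite{II}, and a recursive description of the underlying tree appears in \cite{CDR}. Here we glue the pieces along edges, which reduces the analysis to a direct induction.

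\subsection{The construction}

A \emph{tile} is a graph with a Hamiltonian path whose ends are joined by a chord, the \emph{root}, and in which some edges of the path are designated as \emph{slots}. The root and the slots are the \emph{doors} of the tile, and they must be pairwise vertex-disjoint.

For tiles $A$ and $B$, the tile $A\circ B$ is defined as follows. For each slot $uv$ of $A$ with $u<v$, take a new copy of $B$, identify its first vertex with $u$ and its last vertex with $v$, and reroute the Hamiltonian path through the copy. The edge $uv$ is identified with the root of the copy and becomes a chord. The root of $A\circ B$ is that of $A$, and its slots are those of the copies of $B$. This operation is associative.

Let $T_0$ be the cycle $v_1\cdots v_6$ with root $v_1v_6$ and slots $v_2v_3$ and $v_4v_5$. Let $W$ be the cycle $w_1\cdots w_8$ with root $w_1w_8$ and one slot $w_4w_5$. Fix an integer $m\ge1$. For $a\ge1$, set
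\[
D_a=\underbrace{T_{a-1}\circ\cdots\circ T_{a-1}}_{m\text{ factors}}\circ\,W.
\]
The copies of the $m+1$ factors in this product are the \emph{bricks} of $D_a$, and we speak of $T$-bricks and $W$-bricks. They form a rooted tree with $m+1$ levels, in which the root of a brick is a slot of its parent.

The tile $T_a$ is obtained from $D_a$ by extending its Hamiltonian path with five new vertices, in the order
\[
x,\ s,\ (\text{the vertices of }D_a),\ z,\ s',\ y,
\]
and adding the following chords:
\begin{itemize}
\item the root $xy$;
\item the edges from $s$ to $z$ and to the vertices $w_2,w_7$ of every $W$-brick;
\item the edges from $s'$ to the vertices $w_3,w_6$ of every $W$-brick.
\end{itemize}
The slots of $T_a$ are those of $D_a$. By induction there are $2^{m^a}$ of them, so $D_a$ and $T_a$ have at least $2^{m^a}$ vertices.

\subsection{The patterns of \texorpdfstring{$T_a$}{Ta}}

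\begin{lemma}\label{lem:patterns}
For every $a\ge1$, the chord graph of $T_a$ is a constellation, and $D_a$ avoids $H_a$.
\end{lemma}

\begin{proof}
Call a tile \emph{tidy} if its chord graph is a constellation in which the ends of the slots are isolated. The tiles $T_0$ and $W$ are tidy. Let $A$ and $B$ be tidy. The chord graph of $A\circ B$ arises from that of $A$ by replacing the two ends of each slot with an interval that carries the chord graph of $B$. Listing the stars of $A$ first, and then those of each copy of $B$ in turn, shows that $A\circ B$ is tidy. So if $T_{a-1}$ is tidy, then $D_a$ is tidy. The new chords of $T_a$ form three further stars, with centers $x,s,s'$. Listing them first, in this order, shows that $T_a$ is tidy.

Two edges $uv$ and $u'v'$ \emph{cross} if $u<u'<v<v'$. Any two edges of $H_a$ cross or share a vertex. By the description above, chords from different bricks of $D_a$ do neither. As $W$ has only one chord, $D_a$ therefore avoids $H_a$ whenever $T_{a-1}$ does. In that case $T_a$ avoids $H_{a+1}$. Indeed, a right star with at least two edges in the chord graph of $T_a$ is centered at $s$ or lies in $D_a$, and any $a$ stars of $H_{a+1}$ form a copy of $H_a$. Since $T_0$ avoids $H_1$, the second statement follows by induction.
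\end{proof}

\subsection{The induced paths of \texorpdfstring{$T_a$}{Ta}}

We first show that an induced path crosses a tile quickly.

\begin{lemma}\label{lem:cross}
For $a\ge1$, an induced path of $T_a$ from $s$ or $s'$ to a vertex of a slot has order at most $9$. In each of the tiles $W,T_0,T_1,\dots$, an induced path from a vertex of the root to a vertex of a door has order at most $11$.
\end{lemma}

\begin{proof}
Let $Q$ be an induced path from a vertex $v$ to a vertex of a set $X$. Suppose that every vertex outside $X$ with a neighbor in $X$ is equal or adjacent to $v$. Following $Q$ backwards, we see that all its vertices from the third one on are in $X$.

For $v=s'$, take for $X$ the two ends of the slot. This gives $|Q|\le4$. For $v=s$, let $X$ consist of $x,y,s'$ and the vertices $w_3,\dots,w_6$ of all the $W$-bricks. The graph $T_a[X]$ consists of the path $xys'$ and of 5-cycles, all meeting only in $s'$. Its induced paths have order at most 7, so $|Q|\le9$.

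The second statement is clear for $W$ and $T_0$, and for paths with both ends on the root. In the remaining case, one of the first three vertices of the path is $s$ or $s'$.
\end{proof}

\begin{lemma}\label{lem:segments}
Every induced path $Q$ of $D_a$ is the union of at most $2m+1$ subpaths, called \emph{segments}, each lying in a brick, with the following properties. Each end of a segment is an end of $Q$ or lies on a door of its brick. All segments but one have an end on the root of their brick. A vertex shared by two segments lies on a door of both their bricks.
\end{lemma}

\begin{proof}
Assign each vertex to the highest brick that contains it. If the ends of an edge are assigned to different bricks, then one end is assigned to some brick $B$, and the other lies on the root of $B$ and is assigned to the parent of $B$. So $Q$ traces a walk in the tree of bricks. This walk cannot step down to a brick $B$ and then back up, since the two ends of the root of $B$ would then be adjacent but not consecutive on $Q$. Hence it consists of at most $m$ steps up followed by at most $m$ steps down. Cut $Q$ at each step, and extend every piece except the highest one by the adjacent vertex of $Q$ on the root of its brick.
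\end{proof}

An end of a path in a tile is \emph{free} if it lies on no door of that tile.

\begin{lemma}\label{lem:short}
Let $Q$ be an induced path of $T_a$ with $j$ free ends. If $j=0$, then $|Q|\le22m(a+1)$. Otherwise, $|Q|\le140jm(a+1)^2$. In particular, $|Q|\le280m(a+1)^2$.
\end{lemma}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial.

Suppose first that $j=0$. By Lemma~\ref{lem:cross}, we have $|Q|\le17$ unless both ends of $Q$ lie on slots and $Q$ misses $s$ and $s'$. In that case $Q$ also misses $x,y,z$, so it lies in $D_a$, and none of its segments has an end that is free in its brick. All segments but one have order at most 11, by Lemma~\ref{lem:cross}. The remaining one has order at most $22ma$, by induction or because it lies in a $W$-brick. So $|Q|\le22m+22ma$.

Suppose now that $j\ge1$. Deleting $x,s,z,s',y$ from $Q$ leaves at most six induced paths of $D_a$, and we split each of them into segments. A vertex of a $T$-brick that lies on none of its doors has all its neighbors in that brick. So a free end of a segment in a $T$-brick is a free end of $Q$, and it lies in no other segment. By induction, the segments that lie in $T$-bricks and have a free end have total order at most $140jma^2$. As in the previous paragraph, the other segments have total order at most $22m(a+1)$ in each of the six paths. Therefore
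\[
|Q|\le5+132m(a+1)+140jma^2\le140jm(a+1)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:converse} and~\ref{th:tight}]
Let $n\ge4$. If $H$ is not a constellation, take $m=2$ and $a=\lceil\log\log n\rceil$. Subgraphs of constellations are constellations, so $T_a$ avoids $H$ by Lemma~\ref{lem:patterns}. Restricting $T_a$ to its first $n$ vertices and applying Lemma~\ref{lem:short}, we get $g_H(n)\le560(a+1)^2$.

For $H_t$, take $m=\lceil(\log n)^{1/t}\rceil$. The graph $D_t$ has at least $n$ vertices, avoids $H_t$, and is an induced subgraph of $T_t$. In the same way we get $g_{H_t}(n)\le280m(t+1)^2$. The matching lower bound is Theorem~\ref{th:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorems~\ref{th:main} and~\ref{th:converse} together give a self-contained proof of the dichotomy of \cite{II}.

\begin{corollary}[\cite{II}]
Every constellation $H$ satisfies $g_H(n)=(\log n)^{\Omega(1)}$, and every other ordered graph $H$ satisfies $g_H(n)=O((\log\log n)^2)$.
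\end{corollary}

By Theorem~\ref{th:tight}, $1/t$ is the best exponent valid for all constellations with $t$ stars. Particular constellations can do much better: non-crossing matchings force induced paths of polynomial order \cite{I}. It would be interesting to determine the growth of $g_H$ for each constellation.

\medskip

Esperet, Lemoine, and Maffray \cite{ELM} constructed chordal graphs with clique number $q$ and a path of order $n$ in which all induced paths have order $O((\log n)^{2/(q-1)})$. For $q<t$ these graphs have no $K_t$ minor. With Corollary~\ref{cor:topo}, this shows that the optimal exponent is $\Theta(1/t)$, whether $K_t$ is excluded as a minor or as a topological minor. We do not know its exact value in either case.

\begin{thebibliography}{HMST24}

\bibitem[CDR25]{CDR}
B.~Cou\"etoux, O.~Defrain, and J.-F.~Raymond.
A quasi-optimal upper bound for induced paths in sparse graphs.
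arXiv:2507.22509, 2025.

\bibitem[DER24a]{I}
J.~Duron, L.~Esperet, and J.-F.~Raymond.
Long induced paths in sparse graphs and graphs with forbidden patterns.
arXiv:2411.08685, 2024.

\bibitem[DER24b]{II}
J.~Duron, L.~Esperet, and J.-F.~Raymond.
Long induced paths and forbidden patterns: Polylogarithmic bounds.
arXiv:2412.14863, 2024.

\bibitem[DR24]{DR}
O.~Defrain and J.-F.~Raymond.
Sparse graphs without long induced paths.
\emph{J. Combin. Theory Ser. B}, 166:30--49, 2024.

\bibitem[ELM17]{ELM}
L.~Esperet, L.~Lemoine, and F.~Maffray.
Long induced paths in graphs.
\emph{European J. Combin.}, 62:1--14, 2017.

\bibitem[GRS82]{GRS}
F.~Galvin, I.~Rival, and B.~Sands.
A Ramsey-type theorem for traceable graphs.
\emph{J. Combin. Theory Ser. B}, 33:7--16, 1982.

\bibitem[HMST24]{HMST}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon.
Long induced paths in $K_{s,s}$-free graphs.
arXiv:2411.19173, 2024.

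\bibitem[HR23]{HR}
C.~Hilaire and J.-F.~Raymond.
Long induced paths in minor-closed graph classes and beyond.
\emph{Electron. J. Combin.}, 30(1):P1.18, 2023.

\bibitem[NO12]{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
\emph{Sparsity: Graphs, Structures, and Algorithms}.
Springer, 2012.

\end{thebibliography}

\end{document}
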